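\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Complete CSCK metrics and logarithmic K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a smooth Zariski open subset of a normal polarized variety $(X,L)$, and let $D$ be the divisorial part of $X\backslash U$, with $K_X+D$ $\Q$-Cartier. We show that the scalar curvature of a complete CSCK metric on $U$ in the class $c_1(L)$ is at most the topological constant of the pair, and that if the two are equal then $(X,D,L,0)$ is K-semistable. Equality is automatic when the volume form grows at most polynomially, or when the Ricci curvature is bounded above. No asymptotic model for the metric and no condition on automorphisms is assumed. As a corollary, $(X,D)$ is log canonical.
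\end{abstract}

\maketitle

\section{Introduction}

A complete constant scalar curvature K\"ahler (CSCK) metric of finite volume on the complement of a divisor is expected to force K-semistability of the pair at cone angle zero. For metrics of Poincar\'e type this is part of a conjecture of Sz\'ekelyhidi \cite{Sz}, and Auvray \cite{Au} proved the slope inequality that it predicts. Using almost balanced embeddings, J.~Sun and S.~Sun \cite{SS} derived K-semistability from the hyperbolic metric on a punctured curve, and J.~Sun \cite{Su} did so for the metrics of Hwang--Singer \cite{HS} on line bundles. Aoi \cite{Aoi} treated Poincar\'e type metrics when $D\in|L|$ is smooth, $D$ has no holomorphic vector fields and the pair has discrete automorphism group.

All these arguments start from a precise description of the metric near $D$. Completeness alone gives no such description, since a scalar curvature bound does not control the local geometry. In this article we prove K-semistability without one, in every dimension, and with $X$ and $D$ allowed to be singular.

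We begin with the notation. Let $X$ be a normal projective variety of dimension $n$ and $L$ an ample $\Q$-line bundle. Let $U\subsetneq X$ be a nonempty smooth Zariski open set, and let $D$ be the sum of the prime divisors contained in $X\backslash U$. We assume throughout that $K_X+D$ is $\Q$-Cartier. We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$, $\Ric\omega=-dd^c\log\omega^n$, $S=\tr_\omega\Ric\omega$, and
$$V=L^n,\qquad \hat S=-\frac{n(K_X+D)\cdot L^{n-1}}{V}.$$
Let $\omega_0\in c_1(L)$ be a multiple of a Fubini--Study form. A K\"ahler metric $\omega$ on $U$ is \emph{in the class $c_1(L)$} if
$$\omega=\omega_0+dd^c\phi,\qquad \phi\in C^\infty(U),\qquad\phi\le0,\qquad \int_U\omega^n=V.$$
We do not require $\phi$ to have finite energy. The volume form has \emph{polynomial growth} if $\omega^n\le C\operatorname{dist}(\cdot,X\backslash U)^{-N}\omega_0^n$ for some $C$ and $N$, the distance being taken in the ambient projective space.

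Let $(\cX,\cL)\to\PP^1$ be a compactified normal ample test configuration of $(X,L)$, and let $\cD$ be the closure of $D\times\C^*$. With $K^{\log}_{\cX}=K_{\cX/\PP^1}+\cX_{0,\mathrm{red}}-\cX_0$, set
$$M(\cX,\cL)=(K^{\log}_{\cX}+\cD)\cdot\cL^n+\frac{\hat S}{n+1}\cL^{n+1}.$$
Up to a positive factor, the Donaldson--Futaki invariant at cone angle zero is $M(\cX,\cL)+(\cX_0-\cX_{0,\mathrm{red}})\cdot\cL^n$, which is at least $M(\cX,\cL)$; see \cite{BHJ1}. One calls $(X,D,L,0)$ \emph{K-semistable} if this invariant is always nonnegative. Our main result is the following.

\begin{theorem}\label{main}
Let $\omega$ be a complete K\"ahler metric on $U$ in the class $c_1(L)$, with constant scalar curvature $S$. Then $S\le\hat S$. If $S=\hat S$, then $(X,D,L,0)$ is K-semistable. The equality $S=\hat S$ holds whenever $\omega^n$ has polynomial growth or $\Ric\omega$ is bounded above.
\end{theorem}

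Thus every complete solution in $c_1(L)$ of the angle zero equation $S=\hat S$ implies K-semistability. Poincar\'e type metrics along normal crossing divisors are a special case.

We will prove a quantitative statement. On a normal model $\cY$ dominating $\cX$ and $X\times\PP^1$ we have $\cL=L+W$, with $W$ supported on the central fibre $\cY_0$. The \emph{width} of $(\cX,\cL)$ is the least $\lambda$ such that $r\cY_0\le W\le(r+\lambda)\cY_0$ for some $r$.

\begin{theorem}\label{quant}
Let $\omega$ be a complete K\"ahler metric on $U$ in the class $c_1(L)$, with bounded scalar curvature.
\begin{enumerate}
\item We have $\int_US\,\omega^n\le\hat SV$.
\item Equality holds in (1) if $\omega^n$ has polynomial growth or $\Ric\omega\le C\omega$.
\item If equality holds in (1), every test configuration of width $\lambda$ satisfies
$$M(\cX,\cL)\ge-\frac\lambda2\int_U|S-\hat S|\,\omega^n.$$
\end{enumerate}
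\end{theorem}

For $n=1$, part (1) is the Cohn-Vossen inequality, and equality always holds by Huber's theorem \cite{Hu}. Part (3) is a noncompact version of Donaldson's lower bound \cite{Do}. We do not know whether strict inequality can occur in (1) when $n\ge2$, and we make no claim about K-polystability.

\begin{cor}\label{lc}
If $U$ carries a complete metric in $c_1(L)$ with $S=\hat S$, then $(X,D)$ is log canonical.
\end{cor}

\begin{cor}\label{KE}
Suppose $L=K_X+D$. A complete metric on $U$ in $c_1(L)$ with bounded scalar curvature $S\ge-n$ satisfies $\Ric\omega=-\omega$.
\end{cor}

We do not use Bergman kernels. Completeness enters only through a Stokes formula. Combined with an auxiliary Monge--Amp\`ere equation, in the manner of Chen--Cheng \cite{CC}, it bounds the volume form from above up to an arbitrarily small multiple of a quasi-plurisubharmonic function. We then approximate $\omega$ by smooth metrics on a resolution and join them to the test configuration by geodesics, as in \cite{Ch2}. The curvature of the approximations is uncontrolled in a neck near the boundary. The volume bound allows us to truncate the entropy so that this neck drops out of the first variation. The truncation of the entropy is due to Berman--Berndtsson \cite{BB}, and its use along approximate geodesics to Chen--Li--P\u aun \cite{CLP}; see also \cite{Li}.

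Section \ref{sec2} contains the Stokes formula and part (1). Section \ref{sec3} collects the algebraic calculations. In Section \ref{sec4} we estimate the volume form and construct the approximations. Section \ref{sec5} treats the geodesics and completes the proofs.

\section{Complete Metrics on Quasi-Projective Manifolds}\label{sec2}

From now on $\omega$ is as in Theorem \ref{quant}, and $\Delta=\tr_\omega dd^c$. Unless another measure is named, $L^p$ refers to $(U,\omega^n)$. We write $t_\pm=\max(\pm t,0)$.

Let $\mathfrak a$ be the radical ideal sheaf of $X\backslash U$. Choose a projective resolution $\pi:Y\to X$, isomorphic over $U$, such that $\mathfrak a\mathcal O_Y=\mathcal O_Y(-Z)$ and $D_Y=Y\backslash U=\sum D_i$ has simple normal crossings. We omit pullbacks by $\pi$. Write
$$K_Y+B=K_X+D,\qquad B=\sum b_iD_i,$$
so that $b_i=1$ unless $D_i$ is exceptional. Let $E$ be the sum of the exceptional $D_i$. Fix an ample line bundle $A$ on $Y$ and a K\"ahler form $\omega_Y\in c_1(A)$.

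Let $\ell_i\le0$ be the logarithm of the squared norm of a defining section of $D_i$, for a smooth metric with curvature $\Theta_i$. We extend this notation linearly to divisors, writing $\ell_B$, $\Theta_B$ and so on. The smooth functions $\ell_{i,m}=\log(e^{\ell_i}+e^{-m})$ satisfy $dd^c\ell_{i,m}\ge-e^{\ell_i-\ell_{i,m}}\Theta_i$. Hence
\begin{equation}\label{reg}
dd^c\ell_{i,m}\ge-\Theta_i-e_m\omega_Y,
\end{equation}
where the functions $e_m\ge0$ are uniformly bounded and tend to $0$ on $U$.

Let $\theta$ be the curvature of a smooth metric on $-(K_X+D)$ over $X$, and fix $C_0$ with $\pm\theta\le(C_0-1)\omega_0$. There is a smooth volume form $dV$ on $Y$ with $\Ric dV-\Theta_B=\theta$. Put
$$F=\log\frac{\omega^n}{dV},\qquad G=F+\ell_B.$$
On $U$ we have
\begin{equation}\label{G}
dd^cG=\theta-\Ric\omega,\qquad\Delta G=\tr_\omega\theta-S.
\end{equation}

For every smooth closed real $(1,1)$-form $\beta$ on $Y$,
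\begin{equation}\label{mass}
\tr_\omega\beta\in L^1,\qquad\int_U\tr_\omega\beta\;\omega^n=n[\beta]\cdot L^{n-1}.
\end{equation}
It suffices to see this when $\beta$ is K\"ahler. The function $\phi$ extends to an $\omega_0$-psh function of full Monge--Amp\`ere mass on $Y$. By \cite[Theorem 1.1(ii)]{DDL1} it also has full mass with respect to $\omega_0+\beta$, that is, $\int_U(\omega+\beta)^n=(L+[\beta])^n$. Each term $\int_U\beta^k\wedge\omega^{n-k}$ is at most $[\beta]^k\cdot L^{n-k}$ by \cite{BEGZ}, so equality holds term by term.

The next lemma is a variant of the Stokes and Liouville theorems of Gaffney \cite{Ga} and Yau \cite{Y1}.

\begin{lem}\label{stokes}
Let $u\in C^\infty(U)$ satisfy $\Delta u\in L^1$ and $u_-\in L^2$. Let $H$ be smooth and concave, with $H(t)=t$ near $-\infty$ and $H$ constant near $+\infty$. Then $\Delta H(u)\in L^1$ and $\int\Delta H(u)\,\omega^n=0$. Moreover $\int\Delta u\,\omega^n\ge0$.
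\end{lem}

\begin{proof}
The function $z=1+\sup H-H(u)\ge1$ lies in $L^2$, and $\Delta z\ge-|\Delta u|$. By completeness there are compactly supported cutoffs $\chi\to1$ with $\sup|\nabla\chi|\to0$. Multiplying by $\chi^2(1-1/z)$ and integrating by parts gives
$$\int\chi^2\frac{|\nabla z|^2}{z^2}\le\|\Delta u\|_{L^1}+2\int\chi|\nabla\chi||\nabla z|
\le\|\Delta u\|_{L^1}+\frac12\int\chi^2\frac{|\nabla z|^2}{z^2}+2\int z^2|\nabla\chi|^2.$$
So $\nabla z/z\in L^2$, hence $\nabla z\in L^1$ and $\int\chi\Delta z\to0$. Fatou's lemma, applied to $\chi(\Delta z+|\Delta u|)$, shows that $\Delta z\in L^1$. Then $\int\Delta z=0$, which reads
\begin{equation}\label{flux}
\int H'(u)\Delta u\;\omega^n=-\int H''(u)|\nabla u|^2\omega^n\ge0.
\end{equation}
The last assertion follows by letting $H'$ increase to $1$.
\end{proof}

\begin{lem}\label{Gm}
There are $G_m\in C^\infty(U)$ with $(G_m)_-\in L^2$, such that $G_m\to G$ in $C^\infty_{\mathrm{loc}}(U)$ and $\Delta G_m\to\Delta G$ in $L^1$.
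\end{lem}

\begin{proof}
Take
$$G_m=F+\Big(1-\frac1m\Big)\ell_{D_Y}+\sum_{D_i\subset E}(b_i-1)\ell_{i,m}.$$
Then $e^{-G_m}\omega^n\le C_me^{-(1-1/m)\ell_{D_Y}}dV$ is integrable, so $(G_m)_-\in L^2$. If $D_i$ is exceptional, then $\Delta(\ell_{i,m}-\ell_i)$ has integral $nD_i\cdot L^{n-1}=0$ by \eqref{mass}, and its negative part tends to $0$ in $L^1$ by \eqref{reg}. So it tends to $0$ in $L^1$. The same holds for $\frac1m\Delta\ell_{D_Y}=-\frac1m\tr_\omega\Theta_{D_Y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}(1)]
By \eqref{G}, \eqref{mass} and the two lemmas,
\[\hat SV-\int S\,\omega^n=\int\Delta G\;\omega^n=\lim_{m\to\infty}\int\Delta G_m\,\omega^n\ge0.\qedhere\]
\end{proof}

We will also need a weight along the boundary. Choose $a$ such that $\mathfrak a\otimes L^a$ is generated by sections $s_1,\dots,s_N$, and scale them so that $\rho=\log\sum|s_i|^2\le0$. Then $\rho-\ell_Z$ is smooth on $Y$, so $\rho\to-\infty$ along $D_Y$. The form
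$$\gamma=a\omega_0+dd^c\rho$$
on $U$ extends to a smooth semipositive form on $Y$, in the class $\Gamma=aL-Z$.

\section{Algebraic Calculations}\label{sec3}

Let $(\cX,\cL)$ be a test configuration. Choose a smooth projective equivariant model $\cY$ dominating $\cX$ and $Y\times\PP^1$. We take it to agree with the product away from $0$, with $\cY_0$ having simple normal crossing support. Let $p:\cY\to Y$ and $\zeta:\cY\to\PP^1$ be the projections. For a divisor on $Y$, the corresponding calligraphic letter denotes the closure in $\cY$ of its product with $\C^*$.

Adding a multiple of the central fibre to $\cL$ does not change $M$, so we may assume
\begin{equation}\label{norm}
\cL=p^*L+W,\qquad0\le W\le\lambda\cY_0.
\end{equation}
Then $\cL$ is nef. For $b\ge0$ and $s\in\R$ define
$$M_{b,s}(\cX,\cL)=(K^{\log}_\cY+\cB+b\mathcal Z+b\,p^*\Gamma)\cdot\cL^n+\frac{s}{n+1}\cL^{n+1}.$$
Pushing forward to $\cX$ gives
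\begin{equation}\label{push}
M_{0,\hat S}=M,\qquad\mathcal E\cdot\cL^n=0.
\end{equation}

Choose an effective $\Q$-divisor $W'$ supported on $\cY_0$ such that $p^*A+W'$ is ample. For $\delta>0$ put
$$\cL_\delta=\cL+\delta(p^*A+W'),\qquad\alpha=\omega_0+\delta\omega_Y.$$
For a K\"ahler potential $u$ of $\alpha$, write $\omega_u=\alpha+dd^cu$ and $F_u=\log(\omega_u^n/dV)$. Given a smooth closed real $(1,1)$-form $\beta$, let $I$ and $I_\beta$ be the functionals that vanish at $0$ and have variations
$$\frac{d}{dt}I(u)=\int_Y\dot u\,\omega_u^n,\qquad\frac d{dt}I_\beta(u)=n\int_Y\dot u\,\beta\wedge\omega_u^{n-1}.$$

\begin{lem}\label{ray}
There are K\"ahler potentials $u_T\ge0$ of $\alpha$, $T\ge0$, with the following properties as $T\to\infty$.
\begin{enumerate}
\item $u_T\le\lambda_\delta T+O(1)$ and $F_{u_T}\le\mu T+O(1)$, where $\lambda_\delta\to\lambda$ as $\delta\to0$, and $\mu\ge0$ is independent of $\delta$.
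\item If $B'$ is an effective real divisor supported on $D_Y$, then
\begin{multline*}
\limsup_{T\to\infty}\frac1T\Big(\int_Y(F_{u_T}+\ell_{B'})\,\omega_{u_T}^n-I_\beta(u_T)+sI(u_T)\Big)\\
\le\big(K^{\log}_\cY+\cB'-p^*(K_Y+B'+[\beta])\big)\cdot\cL_\delta^n+\frac s{n+1}\cL_\delta^{n+1}.
\end{multline*}
\end{enumerate}
\end{lem}

\begin{proof}
We use the notation $\ell$ for divisors on $\cY$ as well. Let $\Omega\in c_1(\cL_\delta)$ be a circle-invariant K\"ahler form. Away from $\cY_0$ we have $\Omega=p^*\alpha+dd^c\tilde u$, with $\tilde u+\ell_{W+\delta W'}$ smooth on $\cY$. After adding a constant, $\tilde u\ge0$. Let $u_T$ be its restriction to the fibre $\zeta=e^{-T/2}$. The bound on $u_T$ follows from \eqref{norm}. The slope formula for Deligne pairings \cite[Section 3]{BHJ2} gives
$$I(u_T)=\frac{T}{n+1}\cL_\delta^{n+1}+o(T),\qquad I_\beta(u_T)=T\,p^*[\beta]\cdot\cL_\delta^n+o(T).$$

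If $Q$ is a divisor supported on $\cY_0$, then
\begin{equation}\label{vertical}
\int_{\{\zeta=e^{-T/2}\}}\ell_Q\,\Omega^n=-T\,Q\cdot\cL_\delta^n+o(T).
\end{equation}
Indeed, the fibres converge to $\cY_0$ as currents. The function $\ell_Q/\log|\zeta|^2$ is bounded near $\cY_0$, and at a general point of a component it tends to the ratio of the multiplicities of $Q$ and $\cY_0$.

Write $K_\cY^{\log}=p^*K_Y+Q_1$ and $p^*B'=\cB'+Q_2$, with $Q_1$ and $Q_2$ supported on $\cY_0$. Local holomorphic $n$-forms on $\cY$ restrict along the fibres to holomorphic sections of $K_\cY^{\log}$. So the fibre volume forms of $\Omega$ are bounded by those of a smooth metric on $K_\cY^{\log}$, which means
$$F_{u_T}\le-\ell_{Q_1}+O(1).$$
This completes (1). Since $\cB'$ is effective, we also have $p^*\ell_{B'}\le\ell_{Q_2}+O(1)$. Now \eqref{vertical} gives (2).
\end{proof}

We next compute one example. Let $\cX$ be the normalized blow-up of $X\times\PP^1$ along $\mathfrak a+(\zeta)$, and let $P$ be the exceptional Cartier divisor. Then $0\le P\le\cX_0$. For small rational $\sigma>0$, the class $\cL^{(\sigma)}=L+\sigma(\cX_0-P)$ defines an ample test configuration satisfying \eqref{norm} with $\lambda=\sigma$.

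\begin{lem}\label{cone}
$M_{b,s}(\cX,\cL^{(\sigma)})=\sigma\big(nb\,\Gamma\cdot L^{n-1}+(s-\hat S)V\big)+O(\sigma^2)$.
\end{lem}

\begin{proof}
The left side is a polynomial in $\sigma$, and it vanishes at $\sigma=0$ by the projection formula. Put $X'=\cX_0-P$. As $P$ does not dominate $X$, we have $X'\cdot L^n=V$ and $p^*\Gamma\cdot X'\cdot L^{n-1}=\Gamma\cdot L^{n-1}$. The rest of the linear term is
$$n\big(K_\cX^{\log}+(1+b)\cD\big)\cdot X'\cdot L^{n-1}.$$
This can be computed over a general complete intersection curve in $X$. Near such a curve, $\cX$ is the blow-up of a smooth variety along the smooth centre $D\times\{0\}$. There $X'$ is the strict transform of $X\times\{0\}$, it is disjoint from $\cD$, and $K_\cX^{\log}|_{X'}=K_X+D$ by adjunction. So the number above is $-\hat SV$.
\end{proof}

\section{Analytic Data}\label{sec4}

\subsection{Estimations for the volume form}
For $b>0$ consider the following condition.

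\medskip
\noindent$(H_b)$ \emph{For every $\epsilon\in(0,1)$ there is an $\omega_0$-psh function $\psi\le0$ on $Y$, $\psi\not\equiv-\infty$, such that $G+\frac b2\rho+\epsilon\psi$ is bounded above on $U$.}

\begin{prop}\label{upper}
Suppose $\int S\,\omega^n=\hat SV$. For every $\epsilon\in(0,1)$ there is an $\omega_0$-psh function $\psi\le0$ such that $G+\epsilon\psi$ is bounded above. In particular $(H_b)$ holds for all $b>0$.
\end{prop}

\begin{proof}
Fix $h>0$ with $\epsilon nh\ge\sup S+nC_0$. Choose a nonempty compact set $K\subset U$ with $h^n\int_{U\backslash K}\omega^n<V$, a compact neighbourhood $K'\subset U$ of $K$, and a compact exhaustion $K_m$ of $U$. Take $\xi_m\in C_c^\infty(U\backslash K)$ with $0\le\xi_m\le1$ and $\xi_m=1$ on $K_m\backslash K'$. By Yau's theorem \cite{Y2} there are K\"ahler forms on $Y$
$$\beta_m=\omega_0+\tfrac1m\omega_Y+dd^c\psi_m,\qquad\sup\psi_m=0,\qquad\beta_m^n=h^n\xi_m\omega^n+r_m\,dV,$$
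where $r_m>0$ is determined by the total volume. On $K_m\backslash K'$ we have $\tr_\omega\beta_m\ge nh$.

Put $v_m=G_m+\epsilon\psi_m-C_0\phi$, so that $(v_m)_-\in L^2$. Up to a term tending to $0$ in $L^1$,
$$\Delta v_m=\tr_\omega\big(\theta+(C_0-\epsilon)\omega_0\big)+\epsilon\tr_\omega\beta_m-S-nC_0.$$
The right side is nonnegative on $K_m\backslash K'$, and is at least $-\epsilon nh$ everywhere. Also $\int\Delta\psi_m\,\omega^n=\int\Delta\phi\;\omega^n=0$ by \eqref{mass}, and $\int\Delta G\;\omega^n=0$ by hypothesis. Therefore
\begin{equation}\label{vm}
\int_{U\backslash K'}(\Delta v_m)_-\,\omega^n\to0,\qquad\int_U\Delta v_m\,\omega^n\to0.
\end{equation}

There is $t_0$ with $v_m\le t_0$ on $K'$ for all $m$. Take $H$ as in Lemma \ref{stokes}, with $H(t)=t$ exactly when $t\le t_0$, and put $z_m=v_m-H(v_m)\ge0$. Then $\Delta z_m\ge(1-H'(v_m))\Delta v_m$, and the right side vanishes on $K'$. So $(\Delta z_m)_-\to0$ in $L^1$. By Lemma \ref{stokes}, $\Delta z_m$ has the same integral as $\Delta v_m$. Hence \eqref{vm} gives $\Delta z_m\to0$ in $L^1$.

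Along a subsequence, $\psi_m$ converges in $L^1(Y,dV)$ to an $\omega_0$-psh function $\psi\le0$. With $v=G+\epsilon\psi-C_0\phi$, the function $v-H(v)$ is weakly harmonic, nonnegative, and zero on $K'$. Since $U$ is connected, it vanishes almost everywhere. So $G+\epsilon\psi\le v\le t_0$ almost everywhere, and hence everywhere on $U$ because $\psi$ is quasi-psh.
\end{proof}

\begin{lem}\label{growth}
If $\omega^n$ has polynomial growth, or if $\Ric\omega\le C\omega$, then $(H_b)$ holds for some $b$.
\end{lem}

\begin{proof}
We have $e^\rho\le C'\operatorname{dist}(\cdot,X\backslash U)^2$, and $\ell_B+N\rho$ is bounded above for large $N$. In the first case we can therefore take $\psi=0$.

In the second case we may assume $C>0$. Then $dd^c(F+C\phi)\ge\Ric dV-C\omega_0$ on $U$, and $\int e^{F+C\phi}dV\le V$. The mean value inequality on coordinate balls in $U$ gives $e^{F+C\phi}\le C'\operatorname{dist}_{\omega_Y}(\cdot,D_Y)^{-2n}$. So $G+\frac b2\rho+C\phi$ is bounded above for large $b$. Since $\phi$ has full mass, every positive multiple of $\phi$ lies above some $\omega_0$-psh function \cite[Lemma 4.3]{DDL2}. Take $\psi\le C\phi/\epsilon$.
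\end{proof}

\subsection{Smooth approximations}
Choose $\chi_j\in C_c^\infty(U)$ with $0\le\chi_j\le1$, equal to $1$ on any given compact set for large $j$. Choose $0<r_j\le1/j$ so small that
\begin{equation}\label{rj}
r_je^{\ell_B}\le1/j\quad\text{on }\operatorname{supp}\chi_j.
\end{equation}
Put $\alpha_j=\omega_0+\frac1j\omega_Y$. Yau's theorem gives K\"ahler forms on $Y$
$$\omega_j=\alpha_j+dd^c\phi_j,\qquad\sup\phi_j=0,\qquad\omega_j^n=\nu_j(\chi_j\omega^n+r_j\,dV),$$
with constants $\nu_j\to1$. In particular $\omega_j^n\to\omega^n$ in total variation, and $\Ric\omega_j\to\Ric\omega$ locally uniformly on $U$.

\begin{lem}\label{approx}
Along a subsequence, $\phi_j$ converges almost everywhere to an $\omega_0$-psh function $\phi_\infty$, and the coefficients of $\omega_j^{n-1}$ converge to those of $\omega^{n-1}$ in $L^1(Y,dV)$.
\end{lem}

\begin{proof}
The first claim is the compactness of normalized quasi-psh functions. Let $a_j\ge g_j$ be the arithmetic and geometric means of the eigenvalues of $\omega_j$ with respect to $\omega$. Then $g_j\to1$ pointwise, and $\int a_j\,\omega^n\to V$ by \eqref{mass}. Fatou's lemma gives $\int(a_j-g_j)\,\omega^n\to0$. So along a subsequence $\omega_j\to\omega$ almost everywhere.

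By \eqref{mass} again, $\int_Y\omega_Y\wedge\omega_j^{n-1}\to\int_U\omega_Y\wedge\omega^{n-1}$. By Scheff\'e's lemma these nonnegative densities converge in $L^1(Y,dV)$. They dominate the coefficients of $\omega_j^{n-1}$, and the claim follows.
\end{proof}

\section{Calculations of the Slope}\label{sec5}

Parts (2) and (3) of Theorem \ref{quant} both come from the following inequality.

\begin{theorem}\label{key}
Assume $(H_b)$. For every $s\in\R$ and every test configuration satisfying \eqref{norm},
$$M_{b,s}(\cX,\cL)\ge-\lambda\int_U(S-b\tr_\omega\gamma-s)_+\,\omega^n.$$
\end{theorem}

We first set up the proof. Fix $\epsilon\in(0,1)$, and take $\psi$ with $G+\frac b2\rho+\epsilon\psi\le C_1$. By \cite{BK}, $\psi$ is a decreasing limit of smooth $\alpha_j$-psh functions. By compactness of $Y$ and of $\operatorname{supp}\chi_j$, one of them, say $\psi_j$, satisfies
\begin{equation}\label{psij}
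\psi\le\psi_j\le1\ \text{ on }Y,\qquad G+\tfrac b2\rho+\epsilon\psi_j\le C_1+1\ \text{ on }\operatorname{supp}\chi_j.
\end{equation}
Choose $k\ge0$ such that $B'=B+bZ+kE$ is effective. For the moment fix $j$, write $\alpha=\alpha_j$ and $\delta=1/j$, and put
$$q=\ell_B+b\rho+\epsilon\psi_j,\qquad\beta=\theta-ab\,\omega_0-\epsilon\alpha-k\Theta_E.$$
The function $q+k\ell_E-\ell_{B'}$ is smooth on $Y$. On $U$ we have
\begin{equation}\label{forms}
\Ric dV+dd^c(q+k\ell_E)\ge\beta+b\gamma,\qquad C_0\alpha+dd^c(k\ell_E)\ge\beta.
\end{equation}

Fix $T>0$. By Chen's theorem \cite{Ch1}, for $0<\tau\le1$ there is a smooth path of K\"ahler potentials $u^t$, $0\le t\le1$, from $\phi_j$ to $u_T$, such that
$$c\,\eta_t^n=\tau\,dV,\qquad\text{where}\quad\eta_t=\alpha+dd^cu^t,\quad c=\ddot u-|\partial\dot u|^2_{\eta_t}.$$
Moreover $u$, $\ddot u$ and $\eta_t$ are bounded independently of $\tau$. Put $f=\dot u|_{t=0}$ and $T'=\sup(u_T-\phi_j)$. Convexity in $t$, and comparison with the subsolution $\phi_j+C\tau(t^2-t)$, give
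\begin{equation}\label{speed}
-O(\tau)\le f\le T'.
\end{equation}

Let
$$\Lambda(r)=r_+-1+e^{-r_+}.$$
This function is convex and of class $C^{1,1}$, with $0\le\Lambda'\le1$. It is chosen so that
\begin{equation}\label{Lambda}
\Lambda+\Lambda'=r_+,\qquad1-\Lambda'=e^{-r_+}.
\end{equation}
Write $F_t=\log(\eta_t^n/dV)$. Given constants $R,\kappa\ge0$, define
$$x_t=F_t+q+k\ell_E+R,\qquad y_t=k\ell_E-C_0u^t-\kappa t,\qquad w_t=x_t-y_t,$$
and the truncated energy
$$\Phi(t)=\int_Y\big(y_t+\Lambda(w_t)\big)\,\eta_t^n-I_\beta(u^t)+sI(u^t).$$
Neither $\Phi(0)$ nor $\Phi(1)$ depends on $\tau$. Also $w_0$ and $\Phi(0)$ do not depend on $T$ or $\kappa$.

\subsection{Inside the segment}

\begin{lem}\label{convex}
As $\tau\to0$,
\begin{multline*}
\Phi(1)-\Phi(0)\ge\int_Y\Big(\max(x_0,y_0)\,\Delta_{\omega_j}f+(s-\tr_{\omega_j}\beta)f\Big)\,\omega_j^n\\
-\int_Ye^{-(w_0)_+}(C_0f+\kappa)\,\omega_j^n-o(1).
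\end{multline*}
\end{lem}

\begin{proof}
Write $t=z+\bar z$ and $\eta_t=\frac i{2\pi}g_{i\bar l}\,dz^i\wedge d\bar z^l$, and let $v=\partial_z-g^{i\bar l}\dot u_{\bar l}\,\partial_i$. For a real $(1,1)$-form $\xi$ on the product of $Y$ with the strip, viewed as a Hermitian form, put
$$\langle\xi\rangle=\xi(v,\bar v)+c\tr_{\eta_t}\xi.$$
This is nonnegative when $\xi\ge0$. The standard second variation formulas are
$$\frac{d^2}{dt^2}\int_Yh\,\eta_t^n=\int_Y\langle dd^ch\rangle\,\eta_t^n,\qquad I_\beta''=\int_Y\langle\beta\rangle\,\eta_t^n,\qquad I''=\int_Yc\,\eta_t^n,$$
and we have $\langle\alpha+dd^cu\rangle=(n+1)c$.

Let $\Psi$ be a local potential of $\alpha+dd^cu$, and choose fibre coordinates in which $v=\partial_z$ at a given point. Differentiating $c=\Psi_{z\bar z}-g^{i\bar l}\Psi_{z\bar l}\Psi_{i\bar z}$ there gives
$$(\log\det g)_{z\bar z}=\Delta_{\eta_t}c+|\Psi_{z\bar i\bar l}|^2\ge\Delta_{\eta_t}c.$$
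Since $c=\tau e^{-F_t}$, we have $\Delta_{\eta_t}c\ge-c\,\Delta_{\eta_t}F_t$. Therefore
\begin{equation}\label{sub}
\langle dd^cF_t\rangle\ge\langle\Ric dV\rangle-c\tr_{\eta_t}\Ric dV.
\end{equation}

The functions $\ell_i$ occur in $x_t$ and $y_t$ with nonnegative coefficients. Replace them temporarily by $\ell_{i,m}$, and call the resulting energy $\Phi_m$. By \eqref{reg}, \eqref{forms} and \eqref{sub},
\begin{align*}
\langle dd^cx\rangle&\ge\langle\beta\rangle-Ce_m\langle\omega_Y\rangle-Cc\tr_{\eta_t}\omega_Y,\\
\langle dd^cy\rangle&\ge\langle\beta\rangle-Ce_m\langle\omega_Y\rangle-(n+1)C_0c.
\end{align*}
Convexity of $\Lambda$ gives $\langle dd^c(y+\Lambda(w))\rangle\ge\Lambda'\langle dd^cx\rangle+(1-\Lambda')\langle dd^cy\rangle$. So
$$\Phi_m''\ge-C\tau-C\int_Ye_m\langle\omega_Y\rangle\,\eta_t^n-C\int_Y\Lambda'(w_t)\,c\tr_{\eta_t}\omega_Y\;\eta_t^n.$$

Integrate this inequality against $(1-t)\,dt$ and let $m\to\infty$ with $\tau$ fixed. The term containing $e_m$ disappears, and the other terms converge by dominated convergence. We claim that the last term then tends to $0$ with $\tau$. Its integrand is at most $nc\,\omega_Y\wedge\eta_t^{n-1}\le C\,dV$, because $c\le\ddot u$. Where $\Lambda'(w_t)\ne0$ we have $F_t\ge-q-C$, and so $\tr_{\eta_t}\omega_Y\le Ce^{-F_t}\le Ce^q$. Thus the integrand is at most $C\min(1,\tau e^q)\,dV$ with $C$ independent of $\tau$, which proves the claim.

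Finally $\Phi_m'(0)$ converges to
$$\int_Y\Big(\big(y_0+\Lambda(w_0)+\Lambda'(w_0)\big)\Delta_{\omega_j}f-\big(1-\Lambda'(w_0)\big)(C_0f+\kappa)+(s-\tr_{\omega_j}\beta)f\Big)\,\omega_j^n,$$
and \eqref{Lambda} finishes the proof.
\end{proof}

\subsection{The initial metric and its neck}
Let $S_j$ be the scalar curvature of $\omega_j$. By \eqref{forms}, on $U$ we have
$$\Delta_{\omega_j}x_0-\tr_{\omega_j}\beta\ge b\tr_{\omega_j}\gamma-S_j,\qquad\Delta_{\omega_j}y_0-\tr_{\omega_j}\beta\ge-nC_0.$$
The function $\max(x_0,y_0)$ is quasi-psh on $Y$, so its Laplacian is a measure whose restriction to $D_Y$ is nonnegative. On $U$ we apply Kato's inequality. As measures on $Y$, we obtain
$$\Delta_{\omega_j}\max(x_0,y_0)-\tr_{\omega_j}\beta\ge\mathbf 1_{\{w_0>0\}}(b\tr_{\omega_j}\gamma-S_j)-nC_0\mathbf 1_{\{w_0\le0\}}.$$
Insert this in Lemma \ref{convex}, use \eqref{speed}, and let $\tau\to0$. Since $\mathbf 1_{\{w_0\le0\}}\le e^{-(w_0)_+}$, we get
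\begin{equation}\label{lower}
\Phi(1)-\Phi(0)\ge-T'J_{j,R}-\Big(\big((n+1)C_0+|s|\big)T'+\kappa\Big)N_{j,R},
\end{equation}
where
$$J_{j,R}=\int_{\{w_0>0\}}(S_j-b\tr_{\omega_j}\gamma-s)_+\,\omega_j^n,\qquad N_{j,R}=\int_Ye^{-(w_0)_+}\,\omega_j^n.$$

We have no bound on $S_j$ in the neck $\{0<\chi_j<1\}$. The proof of the next lemma shows that, for large $j$, the set $\{w_0>0\}$ misses this neck.

\begin{lem}\label{neck}
For every $R$,
$$\limsup_{j\to\infty}J_{j,R}\le\int_U(S-b\tr_\omega\gamma-s)_+\,\omega^n.$$
Moreover $\lim_{R\to\infty}\limsup_{j\to\infty}N_{j,R}=0$.
\end{lem}

\begin{proof}
By definition,
$$e^{w_0}=\nu_j\big(\chi_je^G+r_je^{\ell_B}\big)\,e^{b\rho+\epsilon\psi_j+C_0\phi_j+R}.$$
On $\operatorname{supp}\chi_j$, \eqref{rj} and \eqref{psij} give
$$e^{w_0}\le\nu_je^{R+1}\big(e^{C_1+b\rho/2}+1/j\big).$$
Since $\rho\to-\infty$ along $D_Y$, there is a compact set $K\subset U$, independent of $j$, such that for large $j$
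$$U\cap\{w_0>0\}\subset K\cup(U\backslash\operatorname{supp}\chi_j).$$

On $K$ the Ricci forms converge uniformly. So by Lemma \ref{approx}, the measures $(S_j-b\tr_{\omega_j}\gamma-s)\,\omega_j^n$ converge in total variation on $K$ to $(S-b\tr_\omega\gamma-s)\,\omega^n$. Outside $\operatorname{supp}\chi_j$ we have $\Ric\omega_j=\Ric dV$, so there the integrand is at most $C(\omega_Y\wedge\omega_j^{n-1}+\omega_j^n)$. Its integral tends to $0$ by Lemma \ref{approx}. This proves the first claim.

For the second, $\psi_j\ge\psi$ and Fatou's lemma give
$$\limsup_{j\to\infty}N_{j,R}\le\int_U\exp\big(-(G+b\rho+\epsilon\psi+C_0\phi_\infty+R)_+\big)\,\omega^n.$$
This tends to $0$ as $R\to\infty$, because $\psi$ and $\phi_\infty$ are finite almost everywhere.
\end{proof}

\subsection{The far end}
We now choose $\kappa$. Let $k'\ge1$ be an upper bound for the coefficients of $B+bZ$, so that $e^{-q/(2k')}\in L^1(Y,dV)$. Put $\kappa=2k'\mu T$, with $\mu$ as in Lemma \ref{ray}.

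Since $\Lambda(r)\le r_+$ and $u_T,R\ge0$,
$$y_1+\Lambda(w_1)\le x_1+(w_1)_-\le x_1+(F_{u_T})_-+2k'e^{-\mu T}e^{-q/(2k')}.$$
The last two terms have bounded integrals against $\omega_{u_T}^n$ as $T\to\infty$. For the first this follows from $r_-e^r\le1$, and for the second from Lemma \ref{ray}(1). Hence
$$\Phi(1)\le\int_Y(F_{u_T}+\ell_{B'})\,\omega_{u_T}^n-I_\beta(u_T)+sI(u_T)+O(1).$$
As $K_Y+B'+[\beta]=-b\Gamma-\epsilon[\alpha]$, Lemma \ref{ray}(2) gives
\begin{equation}\label{far}
\limsup_{T\to\infty}\frac{\Phi(1)}T\le\big(K_\cY^{\log}+\cB'+b\,p^*\Gamma+\epsilon\,p^*[\alpha]\big)\cdot\cL_\delta^n+\frac s{n+1}\cL_\delta^{n+1}.
\end{equation}

\subsection{The Donaldson--Futaki invariant}

\begin{proof}[Proof of Theorem \ref{key}]
Divide \eqref{lower} by $T$ and let $T\to\infty$. Since $\limsup T'/T\le\lambda_\delta$, the right side of \eqref{far} is at least
$$-\lambda_\delta J_{j,R}-\Big(\big((n+1)C_0+|s|\big)\lambda_\delta+2k'\mu\Big)N_{j,R}.$$
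Let $j\to\infty$, so that $\delta\to0$, and then let $R\to\infty$. By \eqref{push} the term $k\mathcal E$ in $\cB'$ contributes nothing in the limit. Lemma \ref{neck} gives
$$M_{b,s}(\cX,\cL)+\epsilon\,p^*L\cdot\cL^n\ge-\lambda\int_U(S-b\tr_\omega\gamma-s)_+\,\omega^n.$$
Finally let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}(2)]
By Lemma \ref{growth}, $(H_b)$ holds for some $b$. Apply Theorem \ref{key} to the test configurations of Lemma \ref{cone}, divide by $\sigma$, and let $\sigma\to0$. Using \eqref{mass}, we find
$$\int_U(b\tr_\omega\gamma+s)\,\omega^n-\hat SV\ge-\int_U(S-b\tr_\omega\gamma-s)_+\,\omega^n.$$
Equivalently,
$$\int_US\,\omega^n-\hat SV\ge-\int_U(S-b\tr_\omega\gamma-s)_-\,\omega^n.$$
The right side tends to $0$ as $s\to-\infty$. Together with part (1), this gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}(3)]
By Proposition \ref{upper}, $(H_b)$ holds for all $b>0$. Take $s=\hat S$ in Theorem \ref{key} and let $b\to0$. Since $S-\hat S$ has mean zero,
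\[M(\cX,\cL)\ge-\lambda\int_U(S-\hat S)_+\,\omega^n=-\frac\lambda2\int_U|S-\hat S|\,\omega^n.\qedhere\]
\end{proof}

Theorem \ref{main} is the case of constant $S$. Corollary \ref{lc} follows because a K-semistable pair with effective boundary is log canonical, by \cite{OS} and \cite[Section 9]{BHJ1}.

\begin{proof}[Proof of Corollary \ref{KE}]
Here $\hat S=-n$, so Theorem \ref{quant}(1) gives $S\equiv-n$. We may take $\theta=-\omega_0$. Then $h=G-\phi$ satisfies $dd^ch=-\Ric\omega-\omega$, and $\Delta h=0$. Apply \eqref{flux} to $G_m-\phi$ and let $m\to\infty$. By Lemma \ref{Gm} we get $H''(h)|\nabla h|^2=0$ for every admissible $H$. So $h$ is constant and $\Ric\omega=-\omega$.
\end{proof}

\end{document}
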